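\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.15in]{geometry}
\usepackage{tcolorbox}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue]{hyperref}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}
\newtheorem*{thm*}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\newcommand{\p}{\mathbf P}
\newcommand{\e}{\mathbf E}
\newcommand{\height}{\mathrm{ht}}
\newcommand{\dseq}{\mathrm d}
\newcommand{\Dseq}{\mathrm D}
\newcommand{\vseq}{\mathrm v}
\newcommand{\Vseq}{\mathrm V}
\newcommand{\wseq}{\mathrm w}
\newcommand{\tree}{\mathrm t}
\newcommand{\T}{\mathrm T}
\newcommand{\cT}{\mathcal T}
\newcommand{\cS}{\mathcal S}
\newcommand{\eps}{\epsilon}

\begin{document}

\title{A short proof that random trees have height $O(\sqrt n)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof, with better constants, of the tail bounds of
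Addario-Berry and Donderwinkel for the height of a uniformly random tree with
given degrees, and deduce their bounds for conditioned Bienaym\'e trees and
simply generated trees. The tree is encoded by removing its leaves one layer at
a time. Its height is then at most $\int_0^n (1+R(t))^{-1}\,dt$, where $R(t)$
counts the repeats among the first $t$ entries of the code, and one binomial
computation finishes the proof. The same code gives a short proof of their
theorem that more skewed degrees yield stochastically shorter trees.
\end{abstract}

\maketitle

\section{\bf Introduction}

Addario-Berry and Donderwinkel \cite{AD} showed that a random tree with $n$
vertices has height $O(\sqrt n)$, with sub-Gaussian tails, unless nearly all of
its vertices have exactly one child. The purpose of this paper is to give a
short proof of their theorem and of its companion results. We state the results
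first, and compare the proof with earlier ones in Section~\ref{sec:related}.

Let $\mu=(\mu_k,k\ge0)$ be a probability distribution. We write $\T_{\mu,n}$ for
the Bienaym\'e (or Galton--Watson) tree with offspring distribution $\mu$,
conditioned to have $n$ vertices. Only those $n$ for which the conditioning event
has positive probability are considered. The \emph{height} $\height(\tree)$ of a
rooted tree $\tree$ is the greatest distance from the root to a vertex. The next
two statements are Theorems 1--3 of \cite{AD}, with the constants made explicit.

\begin{thm}\label{thm:bien-small}
Suppose that either
\begin{enumerate}
\item[(i)] $\sum_k k\mu_k\le1$ and $\sum_k k^2\mu_k=\infty$, or
\item[(ii)] $\sum_k k\mu_k<1$ and $\sum_k e^{tk}\mu_k=\infty$ for every $t>0$.
\end{enumerate}
Then $n^{-1/2}\height(\T_{\mu,n})\to0$ in probability and in expectation.
\end{thm}

\begin{thm}\label{thm:bien-gauss}
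Let $\eps\in(0,1)$, and suppose that $\mu_0+\mu_1<1-\eps$ and
$\mu_0/(\mu_0+\mu_1)>\eps$.\footnote{The range of $\eps$ is printed as $[0,1)$ in
\cite{AD}, but Claim 23 there shows that $\eps=0$ has to be excluded.}
If $n$ is large enough, then for every $x>0$,
\[
\p\big(\height(\T_{\mu,n})\ge xn^{1/2}\big)\le 3\exp(-\eps x^2/2^{15}).
\]
\end{thm}

\subsection{Trees with fixed degree sequences}

The substance of these theorems lies in bounds that hold conditionally on the
degrees. The \emph{degree} of a vertex is its number of children. A \emph{degree
sequence} is a vector $\dseq=(d_1,\dots,d_n)$ of non-negative integers with sum
$n-1$. Let $\cT_\dseq$ be the set of rooted trees on $[n]=\{1,\dots,n\}$ in which
each vertex $i$ has degree $d_i$, and let $\T_\dseq$ be uniform on $\cT_\dseq$.
Put
\[
\delta=\frac{|\{i:d_i\ne1\}|}{n},\qquad
\sigma^2=\frac1n\sum_{i=1}^n d_i(d_i-1),\qquad
\sigma'=\frac{\sigma}{\sqrt\delta}.
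\]
We have $\sigma>0$ unless the trees in $\cT_\dseq$ are paths rooted at an end, in
which case $\delta=1/n$. Here are the main theorem and its refinement for large
$\sigma$.

\begin{thm}\label{thm:gauss}
For every degree sequence $\dseq$ and every $x>0$,
\[
\p\big(\height(\T_\dseq)\ge xn^{1/2}\big)\le 2\exp(-\delta x^2/2^{11}).
\]
\end{thm}

\begin{thm}\label{thm:var}
For every degree sequence $\dseq$ with $\sigma>0$ and every $x\ge2^8$,
\[
\p\Big(\height(\T_\dseq)\ge xn^{1/2}\,\frac{\log(\sigma'+1)}{\sigma}\Big)
\le 2\exp\big(-x\log(\sigma'+1)/2^{8}\big).
\]
\end{thm}

These imply Theorems 6 and 7 of \cite{AD}, where the right-hand sides are
$5\exp(-\delta x^2/2^{12})$ and $4\exp(-x\log(\sigma'+1)/2^{14})$, the latter for
$x\ge2^{15}$.

Both bounds come from one observation. Shuffle a deck of $n-1$ cards, $d_i$ of
which are marked $i$. Count the different marks in the deck. If there are $m$ of
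them, keep the top $m-1$ cards and discard the rest. Repeat until no cards are
left. Then \emph{the number of rounds has the same law as $\height(\T_\dseq)$.}
Each round discards one more card than there are repeated entries in the current
deck, so bounding the height becomes a birthday problem. The observation also
yields the following comparison, which on iteration is Theorem 9 of \cite{AD}.

\begin{thm}\label{thm:order}
Let $\dseq$ be a degree sequence with $d_1\ge d_2\ge1$, and let
$\dseq'=(d_1+1,d_2-1,d_3,\dots,d_n)$. Then $\height(\T_{\dseq'})$ is
stochastically dominated by $\height(\T_\dseq)$. If $\dseq$ has at least three
non-zero entries, then the two heights have different laws.
\end{thm}

\subsection{Related work}\label{sec:related}

R\'enyi and Szekeres \cite{RS} found the limit law of the height of a uniform
labeled tree. Uniform tail bounds for critical Bienaym\'e trees were proved in
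\cite{ADJ} when the variance is finite, and in \cite{K} in the stable case. For
fixed degrees, the bounds of \cite{AB12} are suited to the finite variance
regime, and those of \cite{ABHK} control the depth of a random vertex in general.
Donderwinkel and Khanfir \cite{DK} bound the product of the height and the width
without any assumption on the degrees.

The closest works are \cite{AD} and that of Blanc-Renaudie \cite{BR}, who proves
a different general tail bound for $\height(\T_\dseq)$. Both use the
line-breaking form of the Foata--Fuchs bijection \cite{FF,ABDMM}, which cuts a
random sequence at its repeats and glues the pieces into a tree. The idea that
the repeats in this sequence govern distances comes from that line of work. Under
that bijection, however, the height also depends on where the pieces are glued.
For this reason \cite{AD} needs an inductive estimate for the distance from a
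vertex to an earlier subtree, a maximal inequality and a chaining argument,
together with separate treatments of the vertices of degree one and of the first
stage of the construction. We attach a different tree to the same sequence, and
its height depends only on the \emph{positions} of the repeats. None of those
steps is then needed.

The code that we use is not new. Up to the order in which it is written, it is
the rooted form of Neville's second code \cite{N}. Deo and Micikevicius \cite{DM}
showed, for a closely related code, that the radius and diameter of a tree can be
computed without decoding it. Our contribution is to use such a code to prove
tail bounds. Bounding the height by a sum of reciprocals is familiar from
breadth-first search (see \cite{AB19}); the advantage here is that the
denominator is monotone. Randomizing the sample size, as we do in
Section~\ref{sec:postponed}, is standard in birthday problems, and a Poisson
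version is applied to trees in \cite{CP,ABHK}.

\subsection{Outline}

Section~\ref{sec:main} proves Theorems~\ref{thm:gauss} and~\ref{thm:var}.
Section~\ref{sec:bien} transfers them to simply generated trees, which gives
Theorems~\ref{thm:bien-small} and~\ref{thm:bien-gauss}. Section~\ref{sec:order}
proves Theorem~\ref{thm:order}, and Section~\ref{sec:future} raises two
questions. The only result that we quote is Janson's law of large numbers for the
degrees, and Theorems~\ref{thm:bien-gauss}--\ref{thm:order} do not depend on it.

\section{\bf Proofs of Theorems~\ref{thm:gauss} and~\ref{thm:var}}\label{sec:main}

Let $\cS_\dseq$ be the set of sequences $\vseq=(v_1,\dots,v_{n-1})$ in which each
$i\in[n]$ occurs $d_i$ times. The \emph{rank} of a vertex in a rooted tree is the
height of the subtree formed by that vertex and its descendants. So leaves have
rank $0$, and the root is the only vertex whose rank is the height of the tree.

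\begin{tcolorbox}[title={The code of a tree $\tree\in\cT_\dseq$}]
\begin{itemize}
\item List the vertices as $u_0,u_1,\dots,u_{n-1}$ by decreasing rank, putting
smaller labels first in case of a tie. Thus $u_0$ is the root.
\item The code is $(v_1,\dots,v_{n-1})\in\cS_\dseq$, where $v_j$ is the parent of
$u_j$.
\end{itemize}
\end{tcolorbox}

Let $A_k$ be the set of vertices of rank at least $k$, so that
$A_k=\{u_j:0\le j<|A_k|\}$. A vertex lies in $A_{k+1}$ if and only if it has a
child in $A_k$. Hence
\begin{equation}\label{eq:sets}
A_0=[n],\qquad A_{k+1}=\{v_j:1\le j<|A_k|\}.
\end{equation}
Call a position $j$ a \emph{repeat} if $v_j\in\{v_1,\dots,v_{j-1}\}$. For real
$t\ge0$, let $R(t)$ be the number of repeats $j\le t$.

\begin{lem}\label{lem:code}
The code is a bijection from $\cT_\dseq$ to $\cS_\dseq$, and every
$\tree\in\cT_\dseq$ satisfies
\begin{equation}\label{eq:integral}
\height(\tree)<\int_0^n\frac{dt}{1+R(t)}.
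\end{equation}
\end{lem}

\begin{proof}
By \eqref{eq:sets}, the code determines the ranks, hence the list
$u_0,\dots,u_{n-1}$, and hence the tree.

Conversely, take any $\vseq\in\cS_\dseq$ and define sets $A_k$ by
\eqref{eq:sets}. Their sizes decrease strictly until they reach zero, and so the
sets are nested. List the elements $u\in[n]$ as $u_0,\dots,u_{n-1}$ by decreasing
value of $\max\{k:u\in A_k\}$, breaking ties as before. If $j\ge1$ and
$u_j\in A_k$, then $j<|A_k|$, so $v_j\in A_{k+1}$. Thus $v_j$ precedes $u_j$ in
the list, and making $v_j$ the parent of $u_j$ for each $j\ge1$ defines a tree in
$\cT_\dseq$. In this tree $A_{k+1}$ is the set of vertices with a child in $A_k$.
By induction, $A_k$ is the set of vertices of rank at least $k$, so the tree has
code $\vseq$.

Now put $H=\height(\tree)$ and $t_k=|A_k|-1$. Taking cardinalities in
\eqref{eq:sets} gives $t_0=n-1$ and
\begin{equation}\label{eq:recursion}
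t_{k+1}=|\{v_1,\dots,v_{t_k}\}|-1=t_k-1-R(t_k)\qquad(0\le k<H),
\end{equation}
and $t_H=0$ since $A_H$ consists of the root. The interval $[t_{k+1},t_k]$ has
length $1+R(t_k)$ and $R$ is non-decreasing, so this interval contributes at
least $1$ to the integral in \eqref{eq:integral}. These $H$ intervals tile
$[0,n-1]$, which proves the inequality.
\end{proof}

For example, let the root $3$ have children $2$ and $5$, let $2$ have children
$1$, $4$ and $6$, and let $1$ have the child $7$. The list is $3,2,1,4,5,6,7$ and
the code is $(3,2,2,3,2,1)$. The recursion runs $6\to2\to1\to0$, and the height
is $3$.

By Lemma~\ref{lem:code}, the code $\Vseq$ of $\T_\dseq$ is uniform on
$\cS_\dseq$, and \eqref{eq:recursion} is the card game from the introduction.
From now on $R$ counts the repeats of $\Vseq$. We need a lower bound for $R(t)$
at a single time $t$, and we state it in terms of
\[
a_i=(d_i-1)_+,\qquad
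\psi(t)=\frac{t^2}{8n}\sum_{i=1}^n\frac{a_i^2}{4n+a_it}.
\]

\begin{lem}\label{lem:repeats}
For $0<t\le n$, we have $\p\big(1+R(t)\le\psi(t)\big)\le e^{-\psi(t)/4}$.
\end{lem}

This is a Chernoff bound, which we verify in Section~\ref{sec:postponed}.

\begin{cor}\label{cor:master}
Suppose that $\sigma>0$. If $h>0$ satisfies
$\sum_{1\le k<n/h}1/\psi(kh)\le1$, then
\[
\p\big(\height(\T_\dseq)\ge2h\big)\le2e^{-\psi(h)/4}.
\]
\end{cor}

\begin{proof}
If $1+R(kh)>\psi(kh)$ for all integers $1\le k<n/h$, then by \eqref{eq:integral}
and the monotonicity of $R$,
\[
\height(\T_\dseq)<h+\sum_{1\le k<n/h}\frac{h}{1+R(kh)}\le2h.
\]
Put $q=e^{-\psi(h)/4}$. Since $\psi(t)/t$ is increasing, $\psi(kh)\ge k\psi(h)$.
By Lemma~\ref{lem:repeats} and a union bound, the probability in question is
therefore at most $\min(1,\sum_{k\ge1}q^k)\le2q$.
\end{proof}

The two theorems now follow from two lower bounds on $\psi$. Suppose that
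$\sigma>0$, so that $S=\sum_ia_i\ge1$. A tree in $\cT_\dseq$ has $S+1$ leaves and
at most $S$ vertices of degree two or more, so $S\ge\delta n/3$. If $a_i\ge1$ and
$t\le n$, then $4n+a_it\le5na_i$. Hence
\begin{equation}\label{eq:psi1}
\psi(t)\ge\frac{t^2S}{40n^2}\ge\frac{\delta t^2}{120n}\qquad(0<t\le n).
\end{equation}
Next, $n\sigma^2=\sum_ia_i(a_i+1)$, so $\sum_ia_i^2\ge n\sigma^2/2$ and
$\max_ia_i\le\sigma n^{1/2}$. Hence
\begin{equation}\label{eq:psi2}
\psi\big(zn^{1/2}/\sigma\big)\ge\frac{z^2}{16(4+z)}\ge\frac z{20}\qquad(z\ge16).
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:gauss}]
Put $h=xn^{1/2}/2$ and $\lambda=\delta x^2/480$. It is enough to show that
$\p(\height(\T_\dseq)\ge2h)\le2e^{-\lambda/4}$. The left side vanishes if
$x\ge n^{1/2}$, and the right side exceeds $1$ if $\lambda<2$. In the remaining
case $h<n$ and $\delta n>1$, so $\sigma>0$. By \eqref{eq:psi1},
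$\psi(kh)\ge\lambda k^2$ for $1\le k<n/h$. Since
$\sum_{k\ge1}k^{-2}<2\le\lambda$, Corollary~\ref{cor:master} gives the result.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:var}]
Put $L=\log(\sigma'+1)$, $z=xL/2$ and $h=zn^{1/2}/\sigma$. As
$(\sigma')^2\ge2S/(\delta n)\ge2/3$, we have $L\ge1/2$ and $z\ge64$. For
$1\le k<n/h$, the bounds \eqref{eq:psi2} and \eqref{eq:psi1} give
\[
\psi(kh)\ge k\psi(h)\ge\frac{kz}{20}
\qquad\text{and}\qquad
\psi(kh)\ge\frac{k^2z^2}{120(\sigma')^2}.
\]
Use the first for $k\le K=\lceil(\sigma')^2\rceil$ and the second for $k>K$.
Since $1+\log K\le1+2L\le4L$,
\[
\sum_{1\le k<n/h}\frac1{\psi(kh)}
\le\frac{20(1+\log K)}{z}+\frac{120(\sigma')^2}{Kz^2}
\le\frac{160}{x}+\frac{120}{z^2}<1.
\]
By Corollary~\ref{cor:master} and \eqref{eq:psi2},
$\p(\height(\T_\dseq)\ge2h)\le2e^{-z/80}=2e^{-xL/160}$.
\end{proof}

\subsection{The postponed proof}\label{sec:postponed}

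\begin{proof}[Proof of Lemma~\ref{lem:repeats}]
View $\Vseq$ as the sequence of marks in a shuffled deck of $n-1$ cards. Let
$p=t/(2n)$, and let $M$ be Binomial$(n-1,p)$ and independent of the shuffle. The
set of the top $M$ cards contains each card independently with probability $p$.
So $R(M)=\sum_i(B_i-1)_+$, where the $B_i$ are independent and $B_i$ is
Binomial$(d_i,p)$.

Put $y_i=a_ip/2$. If $d_i\ge1$, then
\[
\e\big[2^{-(B_i-1)_+}\big]\le\e\big[(1+B_i)2^{-B_i}\big]
=(1+y_i)(1-p/2)^{d_i-1}\le(1+y_i)e^{-y_i},
\]
and if $d_i=0$ then the two ends of this chain both equal $1$. For $y\ge0$,
\[
y-\log(1+y)=\int_0^y\frac{s\,ds}{1+s}\ge\frac{y^2}{2(1+y)},
\qquad\text{and}\qquad
\sum_{i=1}^n\frac{y_i^2}{2(1+y_i)}=\psi(t).
\]
Multiplying over $i$ thus gives $\e[2^{-R(M)}]\le e^{-\psi(t)}$. On the other
hand, $R$ is non-decreasing and $\p(M\le t)\ge1/2$ by Markov's inequality, so
$\e[2^{-R(M)}]\ge\frac12\e[2^{-R(t)}]$. By Markov's inequality again,
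\[
\p\big(1+R(t)\le\psi(t)\big)\le2^{\psi(t)-1}\,\e\big[2^{-R(t)}\big]
\le(2/e)^{\psi(t)}\le e^{-\psi(t)/4}.\qedhere
\]
\end{proof}

\section{\bf Bienaym\'e trees and simply generated trees}\label{sec:bien}

Let $\wseq=(w_k,k\ge0)$ be non-negative weights such that $w_0>0$ and $w_k>0$ for
some $k\ge2$. The \emph{simply generated tree} $\T_{\wseq,n}$ is a plane tree
with $n$ vertices, chosen with probability proportional to
$\prod_vw_{\deg(v)}$. We consider only those $n$ for which some such product is
positive. Taking $\wseq=\mu$ gives $\T_{\mu,n}$.

As in \cite{AD}, we condition on the degrees. Label $\T_{\wseq,n}$ uniformly by
$[n]$, discard the plane order, and call the resulting degree sequence $\Dseq$. A
tree in $\cT_\dseq$ has $\prod_id_i!$ plane orders, so it is obtained with
probability proportional to $\prod_id_i!\,w_{d_i}$. Given $\Dseq=\dseq$, the
labeled tree is therefore uniform on $\cT_\dseq$. Lemma~\ref{lem:code} gives
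$|\cT_\dseq|=(n-1)!/\prod_id_i!$, so $\p(\Dseq=\dseq)\propto\prod_iw_{d_i}$. If
$N_k$ denotes the number of vertices of degree $k$, it follows that
\begin{equation}\label{eq:counts}
\p(N_k=m_k\text{ for all }k)\propto\prod_{k\ge0}\frac{w_k^{m_k}}{m_k!}
\end{equation}
on sequences of non-negative integers with $\sum_km_k=n$ and $\sum_kkm_k=n-1$.

Write $\Phi(s)=\sum_kw_ks^k\in(0,\infty]$, and fix $\eps\in(0,1)$ such that
\begin{equation}\label{eq:eps}
w_1s<(1-\eps)\Phi(s)\qquad\text{for all }s>0.
\end{equation}
Such an $\eps$ exists, because $w_0+w_ks^k\ge\min(w_0,w_k)s$ for every $k\ge2$.

\begin{thm}\label{thm:sg-gauss}
If \eqref{eq:eps} holds and $n$ is large enough, then for every $x>0$,
\[
\p\big(\height(\T_{\wseq,n})\ge xn^{1/2}\big)\le3\exp(-\eps x^2/2^{15}).
\]
\end{thm}

For the second result, let $\rho$ be the radius of convergence of $\Phi$. Let
$\Psi(s)=s\Phi'(s)/\Phi(s)$ and $\nu=\lim_{s\uparrow\rho}\Psi(s)$, with $\nu=0$
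if $\rho=0$. Put $\tau=\rho$ if $\nu\le1$ and $\tau=\Psi^{-1}(1)$ otherwise, and
set $\pi_k=w_k\tau^k/\Phi(\tau)$. We quote the following law of large numbers.

\begin{thm*}[{Janson \cite[Theorems 7.11 and 11.4]{J}; see also
\cite[Theorem 5.2]{ABHK}}]
The sequence $\pi$ is a probability distribution with mean $\min(\nu,1)$, and
$N_k/n\to\pi_k$ in probability for each $k\ge0$.
\end{thm*}

\begin{thm}\label{thm:sg-small}
If $\nu<1$ or $\pi$ has infinite variance, then
$n^{-1/2}\height(\T_{\wseq,n})\to0$ in probability and in expectation.
\end{thm}

Theorems~\ref{thm:sg-gauss} and~\ref{thm:sg-small} are Theorems 20 and 19 of
\cite{AD}. (The hypothesis $\pi_1<1-\eps$ made there is equivalent to
\eqref{eq:eps}, since $\tau$ maximizes $s/\Phi(s)$.) To prove them we first bound
the number of vertices of degree one.

\begin{lem}\label{lem:unary}
Assume \eqref{eq:eps} and put $\eta=\eps/14$. If $n$ is large enough, then
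$\p(N_1\ge(1-\eta)n)\le e^{-\eta n/2}$.
\end{lem}

\begin{proof}
We may assume that $w_1>0$. There is a $k\ge2$ with
$w_0^{k-1}w_k>(\eps w_1/3)^k$. Indeed, otherwise $s=3w_0/(2\eps w_1)$ would
satisfy $w_ks^k\le2^{-k}w_0$ for all $k\ge2$, and then
$\Phi(s)-w_1s\le\frac32w_0=\eps w_1s\le\eps\Phi(s)$, contrary to \eqref{eq:eps}.

Fix such a $k$. Consider the move that decreases $m_1$ by $k$, increases $m_k$ by
$1$ and increases $m_0$ by $k-1$. It preserves $\sum_jm_j$ and $\sum_jjm_j$.
Provided that $m_1\ge(1-2\eta)n$ after the move, it multiplies the probability
\eqref{eq:counts} by
\[
\frac{w_0^{k-1}w_k}{w_1^k}\cdot
\frac{m_1(m_1-1)\cdots(m_1-k+1)}{(m_k+1)\,(m_0+1)\cdots(m_0+k-1)}
\ge\Big(\frac\eps3\cdot\frac{1-2\eta}{2\eta}\Big)^k\ge2^k.
\]
Making the move $\lfloor\eta n/k\rfloor$ times is thus an injection, defined on
the sequences with $m_1\ge(1-\eta)n$, which multiplies probabilities by at least
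$2^{\eta n-k}$. Hence $\p(N_1\ge(1-\eta)n)\le2^{k-\eta n}$, and this is at most
$e^{-\eta n/2}$ for large $n$.
\end{proof}

In the next two proofs, $\delta$, $\sigma$ and $\sigma'$ refer to the random
sequence $\Dseq$.

\begin{proof}[Proof of Theorem~\ref{thm:sg-gauss}]
We may assume that $x^2<n$. Apply Theorem~\ref{thm:gauss} given $\Dseq$ on the
event $\delta>\eta$, and use Lemma~\ref{lem:unary} for its complement. This
bounds the probability by
$2\exp(-\eta x^2/2^{11})+e^{-\eta n/2}\le3\exp(-\eps x^2/2^{15})$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sg-small}]
For every $K\ge1$,
\[
\sigma^2\ge\sum_{k\le K}k(k-1)\frac{N_k}n
+K\Big(\frac{n-1}n-\sum_{k\le K}k\frac{N_k}n\Big).
\]
By Janson's theorem, the right side converges in probability to a constant that
is at least $\sum_{k\le K}k(k-1)\pi_k+K(1-\min(\nu,1))$. Under either hypothesis
this tends to infinity with $K$, so $\sigma\to\infty$ in probability. By
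Lemma~\ref{lem:unary}, $\sigma\le\sigma'\le\sigma/\sqrt\eta$ with probability
tending to one. Thus $\log(\sigma'+1)/\sigma$ and $2/(\sigma'+1)$ both tend to
$0$ in probability. Theorem~\ref{thm:var}, applied given $\Dseq$ with $x=2^8$,
now shows that $n^{-1/2}\height(\T_{\wseq,n})\to0$ in probability. These
variables are uniformly integrable by Theorem~\ref{thm:sg-gauss}, so their
expectations also tend to $0$.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm:bien-small} and~\ref{thm:bien-gauss}]
Take $\wseq=\mu$. The hypotheses of either theorem imply that $\mu_0>0$ and that
$\mu_k>0$ for some $k\ge2$. In Theorem~\ref{thm:bien-small} we have $\rho=1$ and
$\nu=\sum_kk\mu_k\le1$, so $\pi=\mu$ and Theorem~\ref{thm:sg-small} applies.

For Theorem~\ref{thm:bien-gauss} we check \eqref{eq:eps}, following \cite{AD}. If
$s\le1$, then $\mu_1s/\Phi(s)\le\mu_1/(\mu_0+\mu_1)<1-\eps$. If $s\ge1$, then
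$\mu_1s/\Phi(s)\le\mu_1/(1-\mu_0)\le\mu_0+\mu_1<1-\eps$. So
Theorem~\ref{thm:sg-gauss} applies.
\end{proof}

\section{\bf Stochastic domination}\label{sec:order}

We couple the two codes by changing only the entries equal to $1$ or $2$. A
coupling of this kind is used in \cite{ABDMM} to compare the depths of random
leaves, and the binomial inequality below resembles the eggs-in-one-basket lemma
of \cite{AD}. The recursion \eqref{eq:recursion} lets us apply the coupling to
the height itself.

\begin{proof}[Proof of Theorem~\ref{thm:order}]
Construct the codes $\Vseq$ and $\Vseq'$ of $\T_\dseq$ and $\T_{\dseq'}$ by first
placing the entries $3,\dots,n$ uniformly, in the same way in both. The other
$m=d_1+d_2$ positions are filled, independently of this placement, by uniform
sequences $W$ and $W'$ with the required numbers of ones and twos. Let $J$ and
$J'$ be the lengths of the initial constant runs of $W$ and $W'$. For
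$1\le\ell\le m$,
\[
\binom m\ell\p(J\ge\ell)=\binom{d_1}\ell+\binom{d_2}\ell
\le\binom{d_1+1}\ell+\binom{d_2-1}\ell=\binom m\ell\p(J'\ge\ell),
\]
because $\binom{d_2-1}{\ell-1}\le\binom{d_1}{\ell-1}$. We may therefore couple
$W$ and $W'$ so that $J\le J'$. A prefix of $W'$ then contains both symbols only
if the corresponding prefix of $W$ does, and so
\[
|\{V'_1,\dots,V'_t\}|\le|\{V_1,\dots,V_t\}|\qquad(1\le t\le n-1).
\]
Both sides are non-decreasing in $t$. By induction, the sequences defined by
\eqref{eq:recursion} satisfy $t'_k\le t_k$ as long as both are defined. Thus
$(t'_k)$ reaches $0$ no later than $(t_k)$, which means that
$\height(\T_{\dseq'})\le\height(\T_\dseq)$.

For the last assertion, relabel so that the non-zero entries of $\dseq$ are
$d_1,\dots,d_r$, where $r\ge3$. Then $t_1=r-1$, so \eqref{eq:recursion} shows
that $\height(\T_\dseq)\le r$, with equality exactly when $V_1,\dots,V_{r-1}$ are
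distinct. Hence
\[
\binom{n-1}{r-1}\p\big(\height(\T_\dseq)=r\big)
=\sum_{i=1}^r\frac{d_1\cdots d_r}{d_i}
=d_3\cdots d_r\Big(d_1+d_2+d_1d_2\sum_{i=3}^r\frac1{d_i}\Big)>0.
\]
If $d_2=1$, then $\dseq'$ has only $r-1$ non-zero entries, and $\T_{\dseq'}$
cannot have height $r$. If $d_2\ge2$, then the same formula applies to $\dseq'$
and gives a smaller value, since $(d_1+1)(d_2-1)<d_1d_2$.
\end{proof}

\section{\bf Future directions}\label{sec:future}

The recursion \eqref{eq:recursion} is exact, so upper bounds on $R$ give lower
bounds on the height. For which degree sequences does
$\int_0^n(1+\e R(t))^{-1}\,dt$ give the order of $\e[\height(\T_\dseq)]$?

The recursion also describes the sizes of all the trees obtained by successively
removing leaves, and one may ask for a continuum version of this description. For
instance, let $0=C_0<C_1<\cdots$ be the cut points in Aldous's line-breaking
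construction \cite{A}. Then \eqref{eq:integral} suggests that the height of the
Brownian continuum random tree is distributed as
$\sum_{j\ge1}(C_j-C_{j-1})/j$. We do not prove this here, but the series has mean
$\sqrt{2\pi}$, in agreement with \cite{RS}.

\end{document}
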